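\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}

\title{Mackey ranges of Borel cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a Polish group. We classify the $G$-valued Borel cocycles of hyperfinite Borel equivalence relations up to stable weak equivalence, with no null set or meagre set discarded. The complete invariant is a Borel version of the Mackey range. Unlike in the measured theory, every Borel $G$-space occurs. For $G=\bbr$, we obtain a Borel form of Krieger's theorem. This solves the problem, raised by Bezuglyi and Sanadhya, of finding Borel counterparts of the Mackey range and of the ratio set.
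\end{abstract}

\maketitle

\noindent {\bf AMS Classification No. :} Primary 03E15, 37A20; Secondary 37A40, 54H05.

\section{Introduction}

The classification of hyperfinite equivalence relations in ergodic theory has two layers. Dye's theorem deals with the relations that preserve a probability measure. Krieger's theorem (\cite{Krieger}) adds the Radon--Nikodym cocycle, and classifies the relations of type III by a flow. This flow is an instance of the Mackey range of a cocycle (\cite{Mackey}). Bezuglyi and Golodets (\cite{BG}), and Golodets and Sinelshchikov (\cite{GS94}), went on to show that Mackey ranges classify recurrent cocycles with values in locally compact groups up to stable weak equivalence.

In Borel dynamics there is no preferred measure, and every point counts. The Borel form of Dye's theorem was obtained by Dougherty, Jackson and Kechris in \cite{DJK}. The second layer has been missing. In the introduction to \cite{BS}, Bezuglyi and Sanadhya note that Borel cocycles are not well understood even for abelian groups. They ask whether the ratio set makes sense for Borel cocycles, and they propose the study of a Borel Mackey range, pointing to the role of these notions in classification.

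Several related results are known. Golodets, Kulagin and Sinelshchikov studied weak equivalence modulo meagre sets (\cite{GKS}, \cite{GK}). The space of orbit closures that we use below is the generic Mackey action of \cite{GK}. In the Borel setting, Miller proved dichotomies of Glimm--Effros type for coboundaries (\cite{Miller06}) and for the existence of $\sigma$-finite measures with a given cocycle (\cite{Miller08}). The work closest to ours is \cite{MillerEV}. There, for countable discrete groups, Miller introduces essential values of Borel cocycles, proves embedding theorems in the style of \cite{DJK}, and applies them to finite equivalence relations and finite group actions on $\bbr/\mathbb{Q}$. For countable groups, and for subrelations of finite index, some of our corollaries overlap with that work.

Fix a Polish group $G$. By a \emph{cocycle} we mean a triple $(X,E,\alpha)$, usually written $\alpha$, where $E$ is a countable Borel equivalence relation on a standard Borel space $X$, and $\alpha:E\to G$ is a Borel map with $\alpha(x,y)\alpha(y,z)=\alpha(x,z)$. We call $\alpha$ hyperfinite, aperiodic or compressible if $E$ is. Recall that $E$ is compressible exactly when it has no invariant probability measure.

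A \emph{morphism} from $(Y,F,\beta)$ to $(X,E,\alpha)$ is a Borel map $\phi:Y\to X$ for which there is a Borel map $b:Y\to G$ such that, whenever $yFy'$,
\begin{equation}\label{morphism}
\phi(y)\,E\,\phi(y') \quad\text{and}\quad \beta(y,y')=b(y)\,\alpha(\phi(y),\phi(y'))\,b(y')^{-1}.
\end{equation}
It is a \emph{reduction} if, in addition, $\phi(y)E\phi(y')$ implies $yFy'$. An injective reduction is an \emph{embedding}, and a bijective reduction is a \emph{weak equivalence}. For a countable Borel equivalence relation $R$, let $\alpha\times R$ be the pullback of $\alpha$ to $E\times R$. Let $I=\bbn\times\bbn$, and let $E_0$ be eventual equality on $2^{\bbn}$. Two cocycles $\alpha$ and $\beta$ are \emph{stably weakly equivalent} if $\alpha\times I$ and $\beta\times I$ are weakly equivalent.

To every cocycle $\alpha$ we attach a standard Borel $G$-space $M(\alpha)$, its Borel Mackey range, together with a partition into invariant Borel sets $M^d(\alpha)$ and $M^c(\alpha)$, called the discrete and the continuous part. An equivariant Borel map $u:M(\beta)\to M(\alpha)$ is \emph{admissible} if the set $u^{-1}(M^d(\alpha))$ is contained in $M^d(\beta)$ and $u$ is injective on this set. We prove the following.
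\begin{enumerate}
\item[(1)] A hyperfinite cocycle $\beta$ reduces to a cocycle $\alpha$ if and only if there is an admissible map $M(\beta)\to M(\alpha)$ (Thm. \ref{main}).
\item[(2)] Two hyperfinite cocycles are stably weakly equivalent if and only if there are admissible maps between their Mackey ranges in both directions. For compressible cocycles, the word `stably' can be dropped (Thm. \ref{classification}).
\item[(3)] Every Borel $G$-space is the Mackey range, with empty discrete part, of a compressible hyperfinite cocycle. For $G=\bbr$, the invariants that occur are exactly the Borel flows with a distinguished free invariant Borel subset (Prop. \ref{realisation} and Thm. \ref{krieger}).
\item[(4)] Up to weak equivalence, there is only one compressible hyperfinite real cocycle that is the logarithmic Radon--Nikodym cocycle of some measure of type III$_1$. For $G$ locally compact, the aperiodic, non-compressible, hyperfinite cocycles that are ergodic for every ergodic invariant probability measure are classified by the number of such measures (Cor. \ref{ergodic}).
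\item[(5)] For $G$ locally compact and abelian, the ratio set of $\alpha$ can be defined without a measure. It is the closure of the union of the stabilisers in $M(\alpha)$ (Prop. \ref{ratio}).
\end{enumerate}

The main step is Thm. \ref{embedding}, which may be of independent interest. It says that any cocycle $\alpha$, hyperfinite or not, has a part with smooth skew product such that every hyperfinite cocycle with a morphism into the remaining part embeds in $\alpha$. When $G$ is trivial, this is the Glimm--Effros dichotomy for countable relations. In general, the construction has to be made in uncountably many ergodic components at once, and $G$ may permute these in an arbitrarily complicated way. We handle this by a matching argument.

\section{A Borel model for the Mackey range}

In this section, we define the invariant and establish its basic properties. The Lusin--Novikov theorem is used without comment. Countable sets are tacitly enumerated, so that the `first' element with a given property makes sense. We also need the following standard facts about a countable Borel equivalence relation $E$ on $X$.
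\begin{enumerate}
\item[(F1)] (\cite{FM}) The relation $E$ is generated by a Borel action of a countable group. The edge set of a locally countable Borel graph is a countable disjoint union of Borel matchings. Adding these greedily produces a maximal matching that is Borel.
\item[(F2)] (\cite[\S 2]{DJK}, \cite{Nadkarni}, \cite[\S 4.3]{BK}) The relation $E$ is compressible iff it has no invariant probability measure, iff it contains a smooth aperiodic Borel subrelation. In that case, there is a Borel injection $X\times\bbn\to X$ that sends $(x,n)$ into $[x]_E$. If $A$ is Borel and $E|A$ is compressible, then there is a Borel bijection $A\to[A]_E$ whose graph lies in $E$.
\item[(F3)] (\cite[Thms. 5.1, 7.1, 9.1]{DJK}) An increasing union of smooth countable Borel equivalence relations is hyperfinite. Every hyperfinite relation is isomorphic to the restriction of $E_0$ to a Borel set. Aperiodic non-smooth hyperfinite relations are classified by the number of their ergodic invariant probability measures.
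\item[(F4)] (\cite[\S 13]{Kechris}, \cite[Thm. 5.2.1]{BK}) A Polish topology can be refined to a Polish topology in which a given Borel set is clopen. A Borel action of a Polish group is continuous for some Polish topology with the same Borel sets. If the group is countable, countably many given Borel sets can be made open at the same time.
\end{enumerate}

\begin{lmma}\label{SB}
Let $(X,E,\alpha)$ and $(Y,F,\beta)$ be cocycles.
\begin{enumerate}
\item[(1)] Suppose that $E$ and $F$ are compressible, and that $\phi$ is a Borel reduction of $F$ to $E$. Then, there is a Borel bijection $\phi':Y\to[\phi(Y)]_E$ with $\phi'(y)E\phi(y)$ for all $y$.
\item[(2)] The cocycles $\alpha$ and $\beta$ are stably weakly equivalent iff each reduces to the other. If both are compressible, this holds iff they are weakly equivalent.
\end{enumerate}
\end{lmma}
\textit{Proof.} Choose a Borel map $n:Y\to\bbn$ such that $(\phi,n)$ is injective, and compose $(\phi,n)$ with the injection $X\times\bbn\to X$ of (F2). The image $A$ is Borel, and $E|A\cong F$ is compressible. Composing with the bijection $A\to[A]_E$ proves (1).

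If $\phi$ is a morphism, so is $\phi'$, with $b'(y)=b(y)\alpha(\phi(y),\phi'(y))$. Hence, if two compressible cocycles reduce to each other, each is weakly equivalent to the restriction of the other to an invariant Borel set. The Schr\"oder--Bernstein construction then uses only invariant pieces, so it yields a weak equivalence. Finally, $\alpha\times I$ is compressible, and $\alpha$ and $\alpha\times I$ reduce to each other. This proves (2). \hfill $\Box$

Let $(X,E,\alpha)$ be a cocycle and set $Z:=X\times G$. The \emph{skew product} is the equivalence relation $E_\alpha$ on $Z$ given by
\[
(x,g)\,E_\alpha\,(y,h)\iff xEy \text{ and } h=g\alpha(x,y).
\]
The group $G$ acts on $Z$ by $k(x,g)=(x,kg)$, and this action preserves $E_\alpha$. Condition \eqref{morphism} says precisely that the equivariant map
\[
\widetilde\phi(y,g):=(\phi(y),gb(y))
\]
sends $F_\beta$-classes into $E_\alpha$-classes. It is immediate from the definitions that $\phi$ is a reduction iff $\widetilde\phi$ is a reduction of $F_\beta$ to $E_\alpha$.

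A \emph{model} of $\alpha$ consists of a Polish topology on $X$, with the given Borel sets, and a continuous action of a countable group $\Gamma$ that generates $E$, such that every map $x\mapsto\alpha(x,\gamma x)$ is continuous. Models exist by (F1) and (F4). Fix one. The formula
\[
\gamma(x,g):=(\gamma x,g\alpha(x,\gamma x))
\]
defines a continuous action of $\Gamma$ on $Z$. It generates $E_\alpha$ and commutes with $G$.

\begin{dfn}
For $z\in Z$, let $\pi(z):=\overline{\Gamma z}$. The \emph{Borel Mackey range} of $\alpha$ is the set $M=M(\alpha):=\pi(Z)$, on which $G$ acts by translation. Its \emph{discrete part} $M^d$ consists of those $C\in M$ that have an isolated point. Its \emph{continuous part} is $M^c:=M\setminus M^d$.
\end{dfn}

We write $\pi_\alpha$ for $\pi$ when necessary. We give $M$ the Effros Borel structure, which is generated by the sets $\{C:C\cap U\neq\emptyset\}$ with $U$ open. The dependence on the model is discussed in Remark \ref{independence}.

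\begin{lmma}\label{borel}
\begin{enumerate}
\item[(1)] $M$ is a standard Borel $G$-space, and $M^d$ is an invariant Borel set. The map $\pi$ is Borel and equivariant, and it has a Borel right inverse $s:M\to Z$.
\item[(2)] For $C\in M$, the set $\pi^{-1}(C)$ is comeagre in $C$. If $C\in M^d$, it is a single $\Gamma$-orbit. If $C\in M^c$, every countable subset of $C$ is meagre in $C$.
\item[(3)] The action of $G$ on $M^d$ is free.
\end{enumerate}
\end{lmma}
\textit{Proof.} Fix a complete metric and a basis $\{B_n\}$ for $Z$. Let $M'$ be the set of non-empty closed $\Gamma$-invariant sets $C$ such that $C\cap B_m\cap\Gamma B_n\neq\emptyset$ whenever $B_m$ and $B_n$ meet $C$. It is a Borel subset of the standard Borel space of closed subsets of $Z$, and it contains $M$.

Let $C\in M'$, and put $U_{-1}:=Z$. Let $U_n$ be the first basic set that meets $C$, has diameter less than $2^{-n}$, has closure inside $U_{n-1}$, and lies in $\Gamma B_n$ if $B_n$ meets $C$. The point $s(C)$ of $\bigcap_nU_n$ belongs to $C$ and has a dense orbit there. Thus $M'=M$, and $s$ is a Borel right inverse of $\pi$.

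The map $\pi$ is Borel because $\pi(z)$ meets $B_n$ iff $z\in\Gamma B_n$. The action is Borel because $gC$ meets $B_n$ iff $VB_m\subset B_n$ for some basic neighbourhood $V$ of $g$ and some $B_m$ meeting $C$. Also, $C\in M^d$ iff some basic set meets $C$ but has no two disjoint basic subsets meeting $C$. This proves (1).

The points with a dense orbit in $C$ form a dense $G_\delta$ subset of $C$, and a dense orbit contains every isolated point. This gives (2). If $C=\pi(x,h)\in M^d$ and $gC=C$, then $(x,gh)E_\alpha(x,h)$ by (2). Hence $g=1$. \hfill $\Box$

We will repeatedly use the topological zero-one law (\cite[8.46]{Kechris}): a $\Gamma$-invariant Borel subset of $C\in M$ is meagre or comeagre in $C$. Consequently, a $\Gamma$-invariant Borel map from a comeagre invariant Borel subset of $C$ to a standard Borel space is constant on a comeagre set.

\begin{lmma}\label{generic}
Let $A\subset X$ be an invariant Borel set, and let $W$ be a Borel $G$-space. Let $q:A\times G\to W$ be Borel, equivariant and constant on $E_\alpha$-classes. Let $M_A$ be the set of $C\in M$ in which $A\times G$ is comeagre. For $C\in M_A$, let $\widehat q(C)$ be the value that $q$ takes on a comeagre subset of $C$. Then, $M_A$ is an invariant Borel set, and $\widehat q:M_A\to W$ is Borel and equivariant.
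\end{lmma}
\textit{Proof.} Consider the Borel sets $B\subset Z$ such that, for every open set $U$, the set
\[
\{C\in M: B\cap U\cap C \text{ is non-meagre in } C\}
\]
is Borel. They include the open sets and are closed under countable unions. They are closed under complements, since $U\setminus B$ is non-meagre in $C$ iff there is a basic set $U'\subset U$ meeting $C$ such that $B\cap U'$ is meagre in $C$. So every Borel set has this property. Apply this to $A\times G$ and to the preimages under $q$ of Borel sets. Invariance and equivariance hold because $g\in G$ maps $C$ homeomorphically onto $gC$. \hfill $\Box$

Fix a compatible left invariant metric on $G$, and let $|g|$ be the distance from $g$ to $1$. Then,
\[
\delta(x,y):=|\alpha(x,y)|
\]
is a pseudometric on each $E$-class. A Borel set $B\subset X$ is \emph{lacunary} if there is $\eta>0$ such that $\delta(x,y)\geq\eta$ for all distinct $E$-related $x,y\in B$. An invariant Borel set $L\subset X$ is \emph{transient} if $E_\alpha$ is smooth on $L\times G$. A countable union of transient sets is transient.

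\begin{lmma}\label{transient}
The saturation of a lacunary set is transient. If $L$ is transient, then $L\times G$ is meagre in every $C\in M^c$.
\end{lmma}
\textit{Proof.} Let $B$ be lacunary with constant $\eta$. If $O\subset G$ is an open ball of radius $\eta/2$, then $B\times O$ meets each $E_\alpha$-class at most once. Countably many such sets cover $B\times G$, which meets every class in $[B]_E\times G$. So $[B]_E$ is transient.

Suppose that $L$ is transient and that $L\times G$ is non-meagre in $C$. Apply the zero-one law to a Borel map on $L\times G$ whose fibres are the $E_\alpha$-classes. We find that a single class is comeagre in $C$. Hence $C\in M^d$. \hfill $\Box$

\section{Morphisms and equivariant maps}

In this section, we compare morphisms of cocycles with equivariant maps of Mackey ranges. One direction does not require hyperfiniteness.

\begin{ppsn}\label{functor}
If there is a morphism from $\beta$ to $\alpha$, then there is an equivariant Borel map $u:M(\beta)\to M(\alpha)$. If $\beta$ reduces to $\alpha$, then $u$ can be chosen admissible.
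\end{ppsn}
\textit{Proof.} Let $\phi$ be a morphism. Set $q:=\pi_\alpha\circ\widetilde\phi$ and $u:=\widehat q$, as in Lemma \ref{generic}. Suppose that $\phi$ is a reduction and that $u(C)=C'\in M^d(\alpha)$. Since $\pi_\alpha^{-1}(C')$ is a single $E_\alpha$-class, $q^{-1}(C')$ is a single $F_\beta$-class. This class is comeagre in $C$. Therefore $C\in M^d(\beta)$. Moreover, $C$ is the closure of $q^{-1}(C')$, so it is determined by $C'$. \hfill $\Box$

\begin{rmrk}\label{independence}
Apply Prop. \ref{functor} to the identity map and to two models of one cocycle. The resulting Mackey ranges have admissible maps in both directions. A composition of admissible maps is admissible. So the existence of an equivariant, or of an admissible, Borel map $M(\beta)\to M(\alpha)$ does not depend on the models.
\end{rmrk}

For the converse, we make successive corrections along a hyperfinite exhaustion. Corrections of this kind are familiar in Borel dynamics; see \cite{SSW} for a recent lifting theorem based on them.

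\begin{thm}\label{lifting}
Let $(X,E,\alpha)$ be a cocycle, and let $(Y,F,\beta)$ be a hyperfinite cocycle. Suppose that $f:Y\to M(\alpha)$ is Borel and that
\begin{equation}\label{equivariance}
f(y)=\beta(y,y')f(y')\qquad\text{whenever } yFy'.
\end{equation}
Then, there is a morphism from $\beta$ to $\alpha$. In particular, such a morphism exists iff there is an equivariant Borel map $M(\beta)\to M(\alpha)$.
\end{thm}
\textit{Proof.} Write $F$ as an increasing union of finite Borel equivalence relations $F_n$, where $F_0$ is equality. Fix a Borel linear order on $Y$ and a complete metric $d$ on $Z$. We construct Borel maps $z_n:Y\to Z$, and Borel cocycles $\gamma_n:F_n\to\Gamma$ with $\gamma_{n+1}$ extending $\gamma_n$, such that
\begin{enumerate}
\item[(a)] $\pi(z_n(y))=f(y)$,
\item[(b)] $z_n(y)=\gamma_n(y,y')\beta(y,y')z_n(y')$ whenever $yF_ny'$, and
\item[(c)] $d(z_{n+1}(y),z_n(y))<2^{-n}$.
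\end{enumerate}
Start with $z_0:=s\circ f$ and $\gamma_0:=1$.

Suppose that $z_n$ and $\gamma_n$ are defined. Let $K$ be an $F_n$-class, let $p$ be its least element, and let $r$ be the least element of the $F_{n+1}$-class containing $K$. The set
\[
O:=\{z\in Z: d(\gamma_n(y,p)\beta(y,p)z,\,z_n(y))<2^{-n}\text{ for all }y\in K\}
\]
is open, and it contains the point $z_n(p)$ of $f(p)$. The $\Gamma$-orbit of $\beta(p,r)z_n(r)$ is dense in $\beta(p,r)f(r)=f(p)$. Let $\lambda_K$ be the first element of $\Gamma$ with $\lambda_K\beta(p,r)z_n(r)\in O$. For $y\in K$, set
\[
\lambda(y):=\gamma_n(y,p)\lambda_K,\qquad z_{n+1}(y):=\lambda(y)\beta(y,r)z_n(r).
\]
For $yF_{n+1}y'$, set $\gamma_{n+1}(y,y'):=\lambda(y)\lambda(y')^{-1}$. This cocycle extends $\gamma_n$. Since the actions of $\Gamma$ and $G$ commute, (a) and (b) hold for $n+1$, and (c) holds by the choice of $\lambda_K$.

By (c), the maps $z_n$ converge pointwise to a Borel map $z=(\phi,b)$. Let $yFy'$. The element $\gamma_n(y,y')$ does not depend on $n$ once it is defined, so we can pass to the limit in (b). We get $z(y)\,E_\alpha\,\beta(y,y')z(y')$, which is \eqref{morphism}.

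For the last assertion, note that if $u:M(\beta)\to M(\alpha)$ is equivariant, then $f(y):=u(\pi_\beta(y,1))$ satisfies \eqref{equivariance}. The converse is Prop. \ref{functor}. \hfill $\Box$

\section{The embedding theorem and the classification}

The morphism given by Thm. \ref{lifting} may identify distinct classes. In this section, we show how to separate them. Fix a cocycle $(X,E,\alpha)$.

Let us fix some terminology. A \emph{family of tuples} is a standard Borel space $T$ together with a countable-to-one Borel map
\[
T\ni t\mapsto(x_1(t),\dots,x_k(t))\in X^k
\]
such that the entries of each tuple belong to one $E$-class. We say that $t$ \emph{lies over} that class. Let $\kappa$ be a Borel map from $T$ to a countable set, and let $\epsilon:T\to(0,\infty)$ be constant on the fibres of $\kappa$. We call $t$ and $t'$ \emph{$(\kappa,\epsilon)$-close} if they lie over the same class, $\kappa(t)=\kappa(t')$, and
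\[
\delta(x_i(t),x_i(t'))<\epsilon(t)\qquad\text{for } i=1,\dots,k.
\]
A statement holds \emph{off a transient set} if it holds after we delete from $X$ a transient set, and from $T$ all elements lying over it. We may make countably many such deletions in one argument.

\begin{lmma}\label{pairing}
Off a transient set, there is a Borel involution $\sigma$ of $T$ without fixed points such that $\sigma(t)$ is $(\kappa,\epsilon)$-close to $t$ for every $t$.
\end{lmma}
\textit{Proof.} Let $t\in T$. By continuity, there are a rational $\eta>0$ and basic open sets $U_i\ni\alpha(x_1(t),x_i(t))$ of $G$ such that
\[
|a^{-1}ga'|<\epsilon(t)\qquad\text{whenever } a,a'\in U_i \text{ and } |g|<\eta .
\]
Take the first such $(\eta,U_1,\dots,U_k)$, and call it, together with $\kappa(t)$, the label of $t$. The label is a Borel function of $t$ with countably many values.

Join distinct $t$ and $t'$ by an edge if they lie over the same class, have the same label, and satisfy $\delta(x_1(t),x_1(t'))<\eta$. Since
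\[
\alpha(x_i(t),x_i(t'))=\alpha(x_1(t),x_i(t))^{-1}\,\alpha(x_1(t),x_1(t'))\,\alpha(x_1(t'),x_i(t')),
\]
adjacent elements are $(\kappa,\epsilon)$-close. By (F1), this graph has a maximal Borel matching. No two unmatched elements are adjacent. Hence, for each label, the points $x_1(t)$, where $t$ is unmatched and has that label, form a lacunary set. Delete the saturations of these sets, which are transient by Lemma \ref{transient}. The matching is perfect on what remains. \hfill $\Box$

\begin{lmma}\label{thinning}
Let $H$ be a locally finite Borel graph on $T$ in which adjacent elements lie over the same class. Off a transient set, there are finite-to-one Borel maps $h_j:T\to T$, $j\in\bbn$, such that
\begin{enumerate}
\item[(1)] $h_j(t)$ is $(\kappa,\epsilon)$-close to $t$ for all $j$ and $t$,
\item[(2)] the sets $h_j(T)$ are pairwise disjoint, and
\item[(3)] no edge of $H$ has both ends in $\bigcup_jh_j(T)$.
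\end{enumerate}
\end{lmma}
\textit{Proof.} Fix a Borel linear order on $T$. Partition the edges of $H$ into Borel matchings $H_1,H_2,\dots$. Let $J(t)$ be the finite set of those $m$ for which $t$ is an end of an edge of $H_m$. By refining $\kappa$, we can assume that $\kappa(t)$ determines $J(t)$.

First, we remove the edges. We define Borel sets $T=S_0\supset S_1\supset\cdots$ and Borel maps $g_m:S_{m-1}\to S_m$. Consider the pairs $(t,t')$, with $t<t'$, that form an edge of $H_m$ with both ends in $S_{m-1}$. By concatenation, they constitute a family of $2k$-tuples. Apply Lemma \ref{pairing} to this family, with the functions
\[
(\kappa(t),\kappa(t'))\qquad\text{and}\qquad 2^{-m-1}\min\{\epsilon(t),\epsilon(t')\}.
\]
Suppose that $(t,t')$ is paired with $(v,v')$, and that $t<v$. These four elements are distinct, since $H_m$ is a matching. Remove $v$ and $t'$ from $S_{m-1}$, and set $g_m(v):=t$ and $g_m(t'):=v'$. Let $S_m$ be the set of elements that are not removed, and let $g_m$ be the identity on it.

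No edge of $H_m$ has both ends in $S_m$. The map $g_m$ is at most two-to-one, and $g_m(t)$ is $(\kappa,2^{-m-1}\epsilon)$-close to $t$. In particular, $g_m$ preserves $J$. Also, it moves $t$ only if $m\in J(t)$. Hence $g_m\cdots g_1(t)$ is the same element $h(t)$ for all $m$ that exceed every element of $J(t)$. The map $h$ is Borel and takes values in $S:=\bigcap_mS_m$, which spans no edge of $H$. It is finite-to-one, because $J$ is constant on each of its fibres. Moreover, $h(t)$ is $(\kappa,\epsilon/2)$-close to $t$.

Next, we split $S$. Set $R_0:=S$. Given $R_j$, apply Lemma \ref{pairing} to it with $(\kappa,2^{-j-2}\epsilon)$. Let $Q_j$ consist of the smaller element of each pair, and let $R_{j+1}$ consist of the larger one. Let $p_j:R_j\to Q_j$ and $r_j:R_j\to R_{j+1}$ send an element to the smaller and to the larger element of its pair, respectively. Then, the maps $h_j:=p_jr_{j-1}\cdots r_0h$ have the required properties. \hfill $\Box$

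\begin{thm}\label{embedding}
For every cocycle $(X,E,\alpha)$, there is a transient set $L\subset X$ with the following property. If a hyperfinite cocycle $\beta$ has a morphism to $\alpha|(X\setminus L)$, then $\beta$ embeds in $\alpha$.
\end{thm}
\textit{Proof.} Fix a model of $\alpha$, a compatible complete metric $d_0$ on $X$, and a compatible complete metric $D$ on $G$. Write $\Gamma$ as an increasing union of finite symmetric sets $\Gamma_n$, with $\Gamma_0=\{1\}$. For $xEx'$, let $\gamma(x,x')$ be the first element of $\Gamma$ that sends $x$ to $x'$.

Let $2^n$ denote the set of binary words of length $n$. Let $T_n$ be the space of all tuples $t=(t_w)_{w\in 2^n}$ of pairwise $E$-related points, repetitions being allowed. The \emph{shape} of $t$ is the array
\[
j(t):=(\gamma(t_w,t_{w'}))_{w,w'\in 2^n}.
\]
There are countably many shapes. A tuple is determined by its shape and by its entry in any one given position. For $t\in T_{n+1}$ and $i\in\{0,1\}$, set $t^i:=(t_{wi})_{w\in2^n}\in T_n$.

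\textbf{Step 1: Moving the tuples apart.} We construct, off a transient set, Borel maps $\Phi_n:T_n\to T_n$ such that $\Phi_n(t)$ and $t$ lie over the same class, and
\begin{equation}\label{finite}
\text{the map } (t,w)\mapsto\Phi_n(t)_w \text{ is finite-to-one.}
\end{equation}
Along the way, we define Borel sets $A_n^0,A_n^1\subset X$, and complete separable metrics $d_0\leq d_1\leq\cdots$ on the whole of $X$, all with the same Borel sets. Let $\Phi_0$ be the identity.

Suppose that $\Phi_n$ and $d_n$ are defined. Regard $T_n$ as a family of tuples through the map $t\mapsto\Phi_n(t)$. We specify $\epsilon$, $\kappa$ and $H$ as follows.
\begin{enumerate}
\item[(i)] Let $\epsilon(t)$ be the largest number of the form $1/m$ such that $D(a,ag)\leq2^{-n}$ whenever $|g|<1/m$ and $a$ is one of the elements $\alpha(t_w,\Phi_n(t)_w)$. For fixed $m$, this is a closed condition on $a$, so $\epsilon$ is Borel.
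\item[(ii)] Fix a countable Borel partition of $X$ into cells of $d_n$-diameter less than $2^{-n}$. Let $\kappa(t)$ record $\epsilon(t)$, the shape of $\Phi_n(t)$, and the cell of $\Phi_n(t)_w$ for each $w$.
\item[(iii)] Join distinct $t,t'$ in $H$ if an element of $\Gamma_n$ sends an entry of $\Phi_n(t)$ to an entry of $\Phi_n(t')$. By \eqref{finite}, $H$ is locally finite.
\end{enumerate}
Apply Lemma \ref{thinning}. Index the resulting maps as $h_{j,i}$, where $j$ runs over the shapes for $T_{n+1}$ and $i\in\{0,1\}$. Define $\Phi_{n+1}$ by
\[
\Phi_{n+1}(t)^i:=\Phi_n\big(h_{j(t),i}(t^i)\big).
\]
Let us check \eqref{finite}. A point of $X$ is an entry of $\Phi_n(v)$ for only finitely many $v$. Each $v$ equals $h_{j,i}(t')$ for only finitely many triples $(j,i,t')$. Finally, the conditions $j(t)=j$ and $t^i=t'$ determine $t$.

Let $A_n^i$ be the set of all entries of the tuples $\Phi_n(v)$ with $v\in\bigcup_jh_{j,i}(T_n)$. It is Borel. By (2) and (3) of Lemma \ref{thinning},
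\begin{equation}\label{separated}
\Gamma_nA_n^0\cap A_n^1=\emptyset .
\end{equation}
By (F4), refine the topology of $d_n$ to a Polish topology in which $A_n^0$ and $A_n^1$ are clopen. Take a complete metric for it, and add to it $d_n$ and the two pseudometrics $|1_{A_n^i}(x)-1_{A_n^i}(x')|$. This gives a complete metric $d_{n+1}\geq d_n$ in which each $A_n^i$ is at distance at least $1$ from its complement. The recursion is complete. Let $L$ be the union of all the transient sets that were deleted.

\textbf{Step 2: Passing to the limit.} Let $\rho$ be a morphism from a hyperfinite cocycle $(Y,F,\beta)$ to $\alpha|(X\setminus L)$. By (F3), we can assume that $Y\subset2^{\bbn}$ and $F=E_0|Y$. Extend $\rho$ to $[Y]_{E_0}$ by composing it with a Borel retraction onto $Y$ whose graph lies in $E_0$. For $y=(y_0,y_1,\dots)\in Y$, write $y|n:=y_0\cdots y_{n-1}$, and set
\[
t_n(y):=\big(\rho(wy_ny_{n+1}\cdots)\big)_{w\in2^n}\in T_n,
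\]
\[
\phi_n(y):=\Phi_n(t_n(y))_{y|n},\qquad c_n(y):=\alpha(\rho(y),\phi_n(y)).
\]
Note that $t_n(y)_{y|n}=\rho(y)$ and $t_{n+1}(y)^{y_n}=t_n(y)$. Using the maps $h_{j,i}$ of stage $n$, put $v_n(y):=h_{j(t_{n+1}(y)),\,y_n}(t_n(y))$. Then, $v_n(y)$ is $(\kappa,\epsilon)$-close to $t_n(y)$, and
\[
\phi_{n+1}(y)=\Phi_n(v_n(y))_{y|n}\in A_n^{y_n}.
\]
Also, $c_{n+1}(y)=c_n(y)\alpha(\phi_n(y),\phi_{n+1}(y))$. By (ii) and (i),
\[
d_n(\phi_n(y),\phi_{n+1}(y))<2^{-n},\qquad D(c_n(y),c_{n+1}(y))\leq2^{-n}.
\]
Thus, $c_n(y)$ converges to some $c(y)\in G$. The sequence $\phi_n(y)$ is Cauchy for every $d_m$, so it has one limit $\phi(y)$ common to all these metrics. The maps $c$ and $\phi$ are Borel. From $\phi_{n+1}(y)$ onwards, each step has $d_{n+1}$-length less than $1$. So the sequence stays in the $d_{n+1}$-closed set $A_n^{y_n}$, and
\begin{equation}\label{code}
\phi(y)\in A_n^{y_n}\qquad\text{for every } n.
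\end{equation}

\textbf{Step 3: The limit is an embedding.} Suppose that $y,y'\in Y$ agree in all coordinates $\geq m$. For $n\geq m$, we have $t_n(y)=t_n(y')$ and $v_n(y)=v_n(y')$. The tuples $\Phi_n(t_n(y))$ and $\Phi_n(v_n(y))$ have the same shape. Therefore, $\gamma(\phi_n(y),\phi_n(y'))$ is one and the same element $\gamma$ for all $n\geq m$. We have
\[
\phi_n(y')=\gamma\phi_n(y),\qquad \alpha(\rho(y),\rho(y'))=c_n(y)\,\alpha(\phi_n(y),\gamma\phi_n(y))\,c_n(y')^{-1}.
\]
In the model, $\gamma$ and $x\mapsto\alpha(x,\gamma x)$ are continuous. Letting $n\to\infty$, we obtain
\[
\phi(y')=\gamma\phi(y),\qquad \alpha(\rho(y),\rho(y'))=c(y)\,\alpha(\phi(y),\phi(y'))\,c(y')^{-1}.
\]
Since $\rho$ is a morphism, so is $\phi$.

Conversely, suppose that $\phi(y')=\gamma\phi(y)$ with $\gamma\in\Gamma_m$. By \eqref{separated} and \eqref{code}, $y_n=y_n'$ for all $n\geq m$. So $\phi$ is a reduction. The case $m=0$ shows that it is injective. \hfill $\Box$

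We can now describe reducibility in terms of Mackey ranges.

\begin{thm}\label{main}
Let $\alpha$ be a cocycle, and let $\beta$ be a hyperfinite cocycle. Then, $\beta$ reduces to $\alpha$ iff there is an admissible map $M(\beta)\to M(\alpha)$. If there is an equivariant Borel map $M(\beta)\to M^c(\alpha)$, then $\beta$ embeds in $\alpha$.
\end{thm}
\textit{Proof.} Necessity is Prop. \ref{functor}. Let $u$ be admissible, and set $f(y):=u(\pi_\beta(y,1))$. Then, $f$ satisfies \eqref{equivariance}. Define the invariant Borel sets
\[
Y^d:=f^{-1}(M^d(\alpha)),\qquad X^d:=\{x:\pi_\alpha(x,1)\in M^d(\alpha)\},
\]
and let $Y^c$ and $X^c$ be their complements.

On $Y^d$, set $(\phi(y),b(y)):=s(f(y))$. Then, $\phi(Y^d)\subset X^d$, and
\[
\pi_\alpha\circ\widetilde\phi=u\circ\pi_\beta\qquad\text{on } Y^d\times G.
\]
On $X^d\times G$, the fibres of $\pi_\alpha$ are the $E_\alpha$-classes. As $u$ is admissible, the fibres of $u\circ\pi_\beta$ on $Y^d\times G$ are the $F_\beta$-classes. Hence, $\phi$ is a reduction of $\beta|Y^d$ to $\alpha|X^d$.

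Let $L\subset X^c$ be the transient set that Thm. \ref{embedding} provides for $\alpha|X^c$, and set $A:=X^c\setminus L$. By Lemmas \ref{borel} and \ref{transient}, $A\times G$ is comeagre in every $C\in M^c(\alpha)$. Choose a model of $\alpha|A$, and apply Lemma \ref{generic} to $q:=\pi_{\alpha|A}$. We get an equivariant Borel map $\widehat q:M^c(\alpha)\to M(\alpha|A)$. By Thm. \ref{lifting}, applied to $\widehat q\circ f$, there is a morphism from $\beta|Y^c$ to $\alpha|A$. By the choice of $L$, $\beta|Y^c$ embeds in $\alpha|X^c$.

The two maps together reduce $\beta$ to $\alpha$. If $u$ takes values in $M^c(\alpha)$, then $Y^d$ is empty and we have an embedding. \hfill $\Box$

Combining Thm. \ref{main} with Lemma \ref{SB}, we obtain the classification.

\begin{thm}\label{classification}
Let $G$ be a Polish group, and let $\alpha$ and $\beta$ be hyperfinite $G$-valued cocycles. The following are equivalent.
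\begin{enumerate}
\item[(1)] $\alpha$ and $\beta$ are stably weakly equivalent.
\item[(2)] Each of $\alpha$ and $\beta$ reduces to the other.
\item[(3)] There are admissible maps $M(\alpha)\to M(\beta)$ and $M(\beta)\to M(\alpha)$.
\end{enumerate}
If $\alpha$ and $\beta$ are compressible, these conditions hold iff $\alpha$ and $\beta$ are weakly equivalent.
\end{thm}

The discrete part can often be ignored.

\begin{dfn}
Two Borel $G$-spaces are \emph{homomorphically equivalent} if there are equivariant Borel maps between them in both directions. A cocycle $\alpha$ is \emph{absorbing} if there is an equivariant Borel map $M(\alpha)\to M^c(\alpha)$.
\end{dfn}

\begin{rmrk}\label{absorbing}
Admissible maps send continuous parts to continuous parts, so being absorbing does not depend on the model. An equivariant Borel map into the continuous part is always admissible. Thus, absorbing hyperfinite cocycles are stably weakly equivalent iff their Mackey ranges are homomorphically equivalent.

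In the product model of $\alpha\times E_0$, the orbit closures are the sets $C\times2^{\bbn}$ with $C\in M(\alpha)$. So $M(\alpha\times E_0)$ is $M(\alpha)$, with empty discrete part. By Thm. \ref{classification}, a hyperfinite cocycle $\alpha$ is absorbing iff it is stably weakly equivalent to $\alpha\times E_0$.
\end{rmrk}

\section{The case of invariant measures}

When there are invariant probability measures, weak equivalence is finer than stable weak equivalence. In this section, we show that for absorbing cocycles the difference is entirely measure theoretic. By (F2), an invariant Borel set is compressible iff it is null for every invariant probability measure.

\begin{thm}\label{measures}
Let $(X,E,\alpha)$ and $(Y,F,\beta)$ be absorbing hyperfinite cocycles. They are weakly equivalent iff
\begin{enumerate}
\item[(1)] $M(\alpha)$ and $M(\beta)$ are homomorphically equivalent, and
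\item[(2)] there are compressible invariant Borel sets $A'\subset X$ and $B'\subset Y$ such that $\alpha|(X\setminus A')$ and $\beta|(Y\setminus B')$ are weakly equivalent.
\end{enumerate}
\end{thm}
\textit{Proof.} Only sufficiency needs proof. By (1), Prop. \ref{functor} and Thm. \ref{main}, the cocycles $\alpha$ and $\beta$ reduce to each other, and $\alpha\times I$ embeds in both. Let $A_0\subset X$ and $B_0\subset Y$ be the saturations of the images of these two embeddings. They are compressible by (F2). Let $\theta:X\setminus A'\to Y\setminus B'$ be a weak equivalence. Set
\[
A:=A'\cup A_0\cup\theta^{-1}(B_0),\qquad B:=B'\cup B_0\cup\theta(A_0\setminus A').
\]
These are compressible invariant Borel sets, and $\theta$ maps $X\setminus A$ onto $Y\setminus B$. Both $\alpha$ and $\beta$ reduce to $\alpha|A$ and to $\beta|B$. Hence $\alpha|A$ and $\beta|B$ reduce to each other, and by Lemma \ref{SB} they are weakly equivalent. Combine this weak equivalence with $\theta|(X\setminus A)$. \hfill $\Box$

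Let $e$ be an ergodic invariant probability measure for $E$. By the \emph{measurable class} of $e$, we mean the class of $(X,E,e,\alpha)$ under measure preserving weak equivalence modulo null sets. These are the classes studied in \cite{BG} and \cite{GS94}.

\begin{crlre}\label{counting}
Let $\alpha$ and $\beta$ be aperiodic absorbing hyperfinite cocycles. Suppose that only countably many measurable classes occur for $\alpha$. Then, $\alpha$ and $\beta$ are weakly equivalent iff their Mackey ranges are homomorphically equivalent and each measurable class contains equally many measures for $\alpha$ and for $\beta$.
\end{crlre}
\textit{Proof.} We have to verify (2) of Thm. \ref{measures}, and we can assume that invariant probability measures exist. Since $M^c\neq\emptyset$, Lemma \ref{transient} shows that neither relation is smooth. By (F3), we can assume that both relations are the product of equality on a standard Borel space $P$ with $E_0$. The ergodic measures are then $\delta_p\times\mu$, where $p\in P$ and $\mu$ is the Haar measure of $2^{\bbn}$.

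Restriction to $\{p\}\times2^{\bbn}$ gives Borel maps $p\mapsto\alpha_p$ and $p\mapsto\beta_p$ into the Polish space of $G$-valued cocycles of $(E_0,\mu)$. The measurable classes in this space are the orbits of the natural Borel action of the Polish group $L^0(\mu,G)\rtimes N[E_0]$, where $N[E_0]$ is the normaliser of the full group (see \cite[Chs. I and III]{Global}). Each orbit is Borel, and each orbit map has a Borel right inverse (\cite[12.17, 15.14]{Kechris}).

Only countably many orbits occur. So, after a Borel permutation of $P$, we can assume that $\alpha_p$ and $\beta_p$ lie in the same orbit for every $p$. For the same reason, there is a Borel choice $p\mapsto(b_p,\phi_p)$ of a weak equivalence between them modulo null sets. Take jointly Borel versions of $b_p$, $\phi_p$ and $\phi_p^{-1}$. Then, $(p,\omega)\mapsto(p,\phi_p(\omega))$ restricts to a weak equivalence between two invariant Borel sets all of whose sections are conull. The complements of these sets are compressible. \hfill $\Box$

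For trivial $G$, this statement is the theorem of Dougherty, Jackson and Kechris.

\section{Examples and the case $G=\bbr$}

In this section, we realise the invariants and work out some consequences of the classification. In ergodic theory, the Mackey range of a hyperfinite cocycle is an amenable action. Here there is no such restriction.

\begin{ppsn}\label{realisation}
For every Borel $G$-space $W$, there is a compressible hyperfinite cocycle $\alpha_W$ with a model in which $M(\alpha_W)=M^c(\alpha_W)\cong W$. The assignment $W\mapsto\alpha_W$ induces a bijection from the homomorphic equivalence classes of Borel $G$-spaces onto the weak equivalence classes of absorbing compressible hyperfinite cocycles.
\end{ppsn}
\textit{Proof.} By (F4), we can assume that $W$ is a Polish $G$-space. Let $(g_k)_{k\in\bbz}$ be dense in $G$, and let $\Gamma\subset\bbz^{\bbn}$ be the group of finitely supported sequences. For $a,a'\in\bbz^{\bbn}$ with $a-a'\in\Gamma$, the element
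\[
c(a,a'):=(g_{a_0}\cdots g_{a_n})(g_{a'_0}\cdots g_{a'_n})^{-1}
\]
is the same for all large $n$. Let $\Gamma$ act on $X:=W\times\bbz^{\bbn}$ by
\[
\gamma(w,a):=(c(a+\gamma,a)w,\,a+\gamma),
\]
and set $\alpha_W((w,a),(w',a')):=c(a,a')$. This is a cocycle, presented in a model. The subgroups $\bbz^n\subset\Gamma$, $n\geq1$, generate smooth aperiodic subrelations. So $\alpha_W$ is compressible and hyperfinite, by (F2) and (F3).

For $v\in W$, the set $C_v:=\{(w,a,h):hw=v\}$ is closed and $\Gamma$-invariant. The coordinates $(a,h)$ identify it with $\bbz^{\bbn}\times G$, so it has no isolated point. We claim that every orbit in $C_v$ is dense. Given $(a,h)$, prescribe $a'_0,\dots,a'_{n-1}$ arbitrarily, and let $a'_k=a_k$ for $k>n$. As $a_n'$ runs over $\bbz$, the element $hc(a,a')$ runs over a dense subset of $G$. This proves the claim. Hence $v\mapsto C_v=\pi(v,0,1)$ is an equivariant Borel bijection from $W$ onto $M(\alpha_W)$. The last assertion follows from Thm. \ref{classification} and Remark \ref{absorbing}. \hfill $\Box$

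\textbf{Real cocycles:} For $G=\bbr$, we can realise the discrete part as well. This gives the Borel form of Krieger's theorem.

\begin{thm}\label{krieger}
The map $\alpha\mapsto(M(\alpha),M^d(\alpha))$ induces a bijection between
\begin{enumerate}
\item[(1)] compressible hyperfinite real cocycles, up to weak equivalence, and
\item[(2)] pairs $(W,W^d)$, where $W$ is a Borel flow and $W^d$ is an invariant Borel set on which the flow is free, up to admissible maps in both directions.
\end{enumerate}
\end{thm}
\textit{Proof.} By Lemma \ref{borel} and Thm. \ref{classification}, only surjectivity remains. By \cite{Wagh}, there is a Borel set $X\subset W^d$ that meets every orbit in $W^d$, and whose return times are bounded away from $0$. The orbit relation on $X$ is hyperfinite, because the flow orders each class like a subset of $\bbz$. Define $\alpha$ by $x=\alpha(x,y)\cdot y$. The set $X$ is lacunary, so $M(\alpha)=M^d(\alpha)$. The fibres of $\pi$, and those of the surjection $q(x,g):=g\cdot x$, are the $E_\alpha$-classes. Thus $M(\alpha)\cong W^d$. The disjoint union of $\alpha\times I$ and $\alpha_{W\setminus W^d}$ has the required invariant. \hfill $\Box$

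\textbf{Ergodic cocycles:} Call a cocycle \emph{universal} if every hyperfinite cocycle embeds in it. Suppose that $G$ is locally compact and that $\mu$ is a quasi-invariant probability measure for $E$. We say that $\alpha$ is \emph{$\mu$-ergodic} if $E_\alpha$ is ergodic for the product of $\mu$ and the Haar measure. For instance, $\mu$ is of type III$_1$ precisely when its logarithmic Radon--Nikodym cocycle is $\mu$-ergodic.

\begin{crlre}\label{ergodic}
Suppose that $G$ is non-trivial.
\begin{enumerate}
\item[(1)] A cocycle $\alpha$ is universal iff $G$ has a fixed point in $M(\alpha)$. Any two universal compressible hyperfinite cocycles are weakly equivalent.
\item[(2)] If $G$ is locally compact and $\alpha$ is $\mu$-ergodic for some $\mu$, then $\alpha$ is universal.
\item[(3)] Let $G$ be locally compact. Let $\alpha$ and $\beta$ be aperiodic, non-compressible, hyperfinite cocycles that are $e$-ergodic for each of their ergodic invariant probability measures $e$. Then, they are weakly equivalent iff they have equally many such measures.
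\end{enumerate}
\end{crlre}
\textit{Proof.} By Lemma \ref{borel}, a fixed point lies in $M^c(\alpha)$. So, if there is one, $\alpha$ is absorbing, $M(\alpha)$ is homomorphically equivalent to a point, and $\alpha$ is universal by Thm. \ref{main}. Conversely, if $\alpha_W$ embeds in $\alpha$ for a one-point space $W$, then Prop. \ref{functor} gives a fixed point. Uniqueness follows from Prop. \ref{realisation}. This proves (1).

If $\alpha$ is $\mu$-ergodic, then $\pi$ is constant almost everywhere. Since $G$ preserves the measure class, this constant is a fixed point. This proves (2).

By \cite{GS87}, any two ergodic $G$-valued cocycles of the ergodic hyperfinite relation of type II$_1$ are weakly equivalent modulo null sets. So only one measurable class occurs in (3), and Cor. \ref{counting} applies. \hfill $\Box$

\textbf{The ratio set:} Let $G$ be locally compact and abelian. Say that $g\in G$ belongs to the \emph{Borel ratio set} $r(\alpha)$ if the following holds. For every neighbourhood $V$ of $g$ and every countable Borel cover of $X$, some member of the cover contains $E$-related points $x,y$ with $\alpha(x,y)\in V$. For discrete groups, compare \cite{MillerEV}.

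\begin{ppsn}\label{ratio}
The set $r(\alpha)$ is the closure of the union of the stabilisers of the points of $M(\alpha)$.
\end{ppsn}
\textit{Proof.} Clearly, $r(\alpha)$ is closed. Suppose that $gC=C$. Let $V$ be a neighbourhood of $g$, and let $\{B_n\}$ be a Borel cover of $X$. Cover $G$ by countably many open sets $O$ with $O^{-1}gO\subset V$. One of the sets $K=B_n\times O$ is non-meagre in $C$, and then so is $gK$. By the zero-one law, $\Gamma K$ meets $gK$. So $(x,h)E_\alpha(y,gh')$ for some $x,y\in B_n$ and $h,h'\in O$. Then $\alpha(x,y)=h^{-1}gh'\in V$. Hence $g\in r(\alpha)$.

Conversely, suppose that a compact neighbourhood $V$ of $g$ misses every stabiliser. By (F4), make $M$ a Polish $G$-space. As $V$ is compact, each point of $M$ has an open neighbourhood $U$ with $U\cap VU=\emptyset$. Countably many such sets cover $M$. Their preimages under $x\mapsto\pi(x,1)$ cover $X$. Since $\pi(x,1)=\alpha(x,y)\pi(y,1)$, the cocycle takes no value in $V$ on any of these preimages. Thus $g\notin r(\alpha)$. \hfill $\Box$

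\textbf{Subrelations:} Groups that are not locally compact arise in the study of inclusions. Let $R\subset E$ be countable Borel equivalence relations such that every $E$-class contains exactly $N$ classes of $R$, where $N\leq\aleph_0$. Choose bijections $e_x:N\to[x]_E/R$ that depend on $x$ in a Borel way. Following \cite{FSZ}, the \emph{index cocycle} is $\alpha(x,y):=e_x^{-1}e_y$. It takes values in the symmetric group of $N$.

\begin{crlre}
Let $R\subset E$ and $S\subset F$ be inclusions of index $N$ of compressible hyperfinite relations. They are Borel isomorphic iff the Mackey ranges of their index cocycles have admissible maps in both directions.
\end{crlre}
\textit{Proof.} An isomorphism of the inclusions is a weak equivalence of the index cocycles. Conversely, let $\phi:Y\to X$ be a weak equivalence, with $b$ as in \eqref{morphism}, and let $e'_y$ be the bijections chosen for $S\subset F$. By \eqref{morphism}, the bijection
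\[
e_{\phi(y)}\,b(y)^{-1}(e'_y)^{-1}:[y]_F/S\to[\phi(y)]_E/R
\]
depends only on $[y]_F$. These bijections form a bijection $Y/S\to X/R$ that is induced by a Borel map and that matches $F$-classes with $E$-classes. By (1) of Lemma \ref{SB}, it is induced by a Borel bijection $Y\to X$, which is an isomorphism of the inclusions. Now apply Thm. \ref{classification}. \hfill $\Box$

Stable weak equivalence is completely described by Thm. \ref{classification}. For weak equivalence itself, Cor. \ref{counting} uses the countability of the set of measurable classes in order to choose isomorphisms in a Borel way. We have not removed this assumption, and we leave the following open.

\textbf{Question:} Let $G$ be locally compact. Let $\alpha$ and $\beta$ be hyperfinite cocycles that are recurrent for every invariant probability measure. Suppose that there is a Borel bijection between their ergodic invariant probability measures, together with a Borel field of conjugacies between the corresponding measurable Mackey actions. Does condition (2) of Thm. \ref{measures} follow?

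\begin{thebibliography}{99}

\bibitem{BK} H. Becker and A. S. Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge Univ. Press, 1996.

\bibitem{BG} S. I. Bezuglyi and V. Ya. Golodets, \emph{Weak equivalence and the structures of cocycles of an ergodic automorphism}, Publ. Res. Inst. Math. Sci. \textbf{27} (1991), 577--625.

\bibitem{BS} S. Bezuglyi and S. Sanadhya, \emph{Cohomology of hyperfinite Borel actions}, Groups Geom. Dyn. \textbf{15} (2021), 1363--1398.

\bibitem{DJK} R. Dougherty, S. Jackson and A. S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem{FM} J. Feldman and C. C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. I}, Trans. Amer. Math. Soc. \textbf{234} (1977), 289--324.

\bibitem{FSZ} J. Feldman, C. E. Sutherland and R. J. Zimmer, \emph{Subrelations of ergodic equivalence relations}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 239--269.

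\bibitem{GK} V. Golodets and V. Kulagin, \emph{Weak equivalence of cocycles and Mackey action in generic dynamics}, Qual. Theory Dyn. Syst. \textbf{4} (2003), 39--57.

\bibitem{GKS} V. Golodets, V. Kulagin and S. Sinelshchikov, \emph{Orbit properties of pseudo-homeomorphism groups of a perfect Polish space and their cocycles}, London Math. Soc. Lecture Note Ser. 277, Cambridge Univ. Press, 2000, 211--229.

\bibitem{GS87} V. Ya. Golodets and S. D. Sinelshchikov, \emph{Outer conjugacy for actions of continuous amenable groups}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), 737--769.

\bibitem{GS94} V. Ya. Golodets and S. D. Sinelshchikov, \emph{Classification and structure of cocycles of amenable ergodic equivalence relations}, J. Funct. Anal. \textbf{121} (1994), 455--485.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

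\bibitem{Global} A. S. Kechris, \emph{Global aspects of ergodic group actions}, Math. Surveys Monogr. 160, Amer. Math. Soc., 2010.

\bibitem{Krieger} W. Krieger, \emph{On ergodic flows and the isomorphism of factors}, Math. Ann. \textbf{223} (1976), 19--70.

\bibitem{Mackey} G. W. Mackey, \emph{Ergodic theory and virtual groups}, Math. Ann. \textbf{166} (1966), 187--207.

\bibitem{Miller06} B. D. Miller, \emph{Coordinatewise decomposition, Borel cohomology, and invariant measures}, Fund. Math. \textbf{191} (2006), 81--94.

\bibitem{Miller08} B. D. Miller, \emph{The existence of measures of a given cocycle, I: atomless, ergodic $\sigma$-finite measures}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 1599--1613.

\bibitem{MillerEV} B. D. Miller, \emph{Essential values of cocycles and the Borel structure of $\bbr/\mathbb{Q}$}, preprint.

\bibitem{Nadkarni} M. G. Nadkarni, \emph{On the existence of a finite invariant measure}, Proc. Indian Acad. Sci. Math. Sci. \textbf{100} (1990), 203--220.

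\bibitem{SSW} K. Slutsky, M. Sodin and A. Wennman, \emph{Equivariant Borel liftings in complex analysis and PDE}, arXiv:2507.12058.

\bibitem{Wagh} V. M. Wagh, \emph{A descriptive version of Ambrose's representation theorem for flows}, Proc. Indian Acad. Sci. Math. Sci. \textbf{98} (1988), 101--108.

\end{thebibliography}

\end{document}
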